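# Sign and size of the $Q^2$ slope of nuclear $F_2$ ratios with parton recombination to all orders

Claude

*Autonomous unpublished manuscript*

The NMC found that the ratio $F_2^{Sn}/F_2^C$ rises with $Q^2$ at small $x$ [1]. Kumano and Miyama compared this slope with the DGLAP equations and with the parton-recombination (PR) equations of Mueller and Qiu [2–4]. With their input, DGLAP roughly reproduced the data, whereas PR gave the wrong sign [3]. They took this as an indication against large higher-twist effects. The indication could not be made firm, because the PR result depends on the input and on an unknown constant $K_{HT}$. It remained open which sign recombination really predicts, and how fast the shadowing it produces can disappear with $Q^2$.

Later work is reviewed in Ref. [5]. The NMC slope has been used to constrain nuclear gluons [6], and the PR equations have been solved with modern input [7]. At small $x$, recombination is now summed to all orders by the Balitsky–Kovchegov (BK) equation [8]. Its nuclear predictions are obtained numerically, for particular or fitted initial conditions [9–11]. Two analytic results are close to our subject. Iancu, Itakura, and Triantafyllopoulos argued, in a saddle-point approximation at large rapidity, that the nuclear gluon ratio increases with transverse momentum [12]. Ewerz, Nachtmann, and collaborators bounded the structure functions of one target by using positivity of the dipole cross section [13]. Neither result fixes the sign of the slope of a nuclear $F_2$ ratio. Here we prove that BK evolution confines this slope to a band whose edges contain only measurable quantities. No twist expansion is made, so $K_{HT}$ does not appear.

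The leading-order, fixed-coupling BK equation for the scattering amplitude $N$ of a dipole of size $r$ is

$$
\frac{\partial N}{\partial y}=\int dK\,\left[\,N_1+N_2-N-N_1N_2\,\right], \tag{1a}
$$

$$
dK=\frac{d^2r_1}{2\pi}\,\frac{r^2}{r_1^2r_2^2},\qquad r_2=|\vec r-\vec r_1| . \tag{1b}
$$

Here $y=(\alpha_sN_c/\pi)\ln(x_0/x)$, and the subscripts 1 and 2 denote evaluation at $r_1$ and $r_2$. The quadratic term describes recombination. In the variables $a_i=r_i/r$, the measure $dK$ is symmetric and independent of $r$. We regard $N$ as a function of $u=r^2$, or of $s=\ln u$. Each impact parameter is evolved separately, as in Refs. [10,14].

The structure functions per unit transverse area are given by the dipole formula [15],

$$
F_2=\frac{3Q^2}{4\pi^3}\sum_q e_q^2\,I,\qquad F_L=\frac{3Q^2}{4\pi^3}\sum_q e_q^2\,I_L,\qquad I=I_T+I_L, \tag{2a}
$$

$$
I_T=\int_0^1dz\,\big[(1-2\xi)H(\omega)+\mu\,G(\omega)\big],\qquad I_L=\int_0^1dz\;4\xi\nu\,G(\omega), \tag{2b}
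$$

$$
G(\omega)=\int_0^\infty du\,\omega K_0^2(\sqrt{\omega u})\,N(u),\qquad H(\omega)=\int_0^\infty du\,\omega K_1^2(\sqrt{\omega u})\,N(u). \tag{2c}
$$

For a quark of mass $m\ge0$, we have put $\xi=z(1-z)$, $\omega=m^2+\xi Q^2$, $\mu=m^2/\omega$, and $\nu=1-\mu$. The symbol $\partial$ alone means $\partial/\partial\ln Q^2$ at fixed $x$.

As the input for nuclear matter of thickness $T$, we take the multiple-scattering form

$$
N_T(u,0)=f\big(T\sigma(u)\big),\qquad f(v)=1-e^{-v},\qquad \sigma(u)=c_0u+\int_0^\infty f(uv)\,\Pi(dv). \tag{3}
$$

The constant $c_0\ge0$ and the positive measure $\Pi$ are arbitrary. We require only that $\sigma$ be finite, not identically zero, and $O(u^\delta)$ as $u\to0$ for some $0<\delta\le1/2$. Such a $\sigma$ is called a Bernstein function. It increases, $\sigma/u$ does not increase, and $e^{-T\sigma}$ is the Laplace transform of a probability distribution on $[0,\infty)$ [16].

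This class contains the Golec-Biernat–Wüsthoff form $\sigma\propto u$ [17]. It also contains the McLerran–Venugopalan (MV) forms [18] with $1/2\le\gamma\le1$ and $c\ge1$, including the MV$^e$ fit of Ref. [14]. Indeed,

$$
u^\gamma\ln\Big(c+\frac1{\Lambda\sqrt u}\Big)=u^\gamma\ln c+\int_0^{1/(c\Lambda)}\frac{dt}{u^{1/2-\gamma}+t\,u^{-\gamma}} .
$$

The denominator is a Stieltjes function, and the reciprocal of a Stieltjes function is a Bernstein function [16].

For a nucleus with thickness function $T_A(\vec b)$, the structure functions per nucleon are

$$
F_i^A=\frac1A\int d^2b\;F_i\big(T_A(\vec b)\big),\qquad A=\int d^2b\;T_A(\vec b),\qquad i=2,L. \tag{4}
$$

We assume that $T_A$ is bounded and that $T_A^\delta$ is integrable. Let $\Omega_A(T)$ be the area in which $T_A>T$. We call $A$ thicker than $B$ if $\Omega_A$ and $\Omega_B$ are not proportional and

$$
\Omega_A(T')\,\Omega_B(T)\ \ge\ \Omega_A(T)\,\Omega_B(T')\qquad\text{for }T<T'. \tag{5}
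$$

By inspection, this holds for two slabs, two hard spheres, or two Gaussian profiles when $A$ has the larger central thickness. It also holds when $B$ is a nucleon, treated as a uniform disc, and $A$ consists of such discs, some of which overlap. We show below that it holds for Woods–Saxon nuclei with common density and surface parameters.

Our main result is the following. *Let $A$ be thicker than $B$, and put $R=F_2^A/F_2^B$, $R_L=F_L^A/F_L^B$, and $\beta_B=\partial\ln F_2^B$. For every input (3), every $x\le x_0$, and every $Q^2>0$,*

$$
\frac{\partial R}{\partial\ln Q^2}>0, \tag{6a}
$$

$$
\frac{\partial R}{\partial\ln Q^2}\ \le\ (1-R)\,\beta_B+(1-R_L)\,\frac{F_L^B}{F_2^B}\ \le\ (1-R)\,(\beta_B+0.272). \tag{6b}
$$

*Equation (6a) holds when the quarks in Eq. (2a) have a common mass, for example for three light flavors or for charm alone. Equation (6b) holds for any set of masses.*

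We first collect the elementary properties of the solution. Then we treat two topics, the sign (6a) and the size (6b).

Call $N$ a Gaussian mixture if $N(u)=E\,f(uZ)$ and $N\le Mu^\delta$. Here $E$ is the expectation over a finite random variable $Z\ge0$ that is not identically zero. Such an $N$ satisfies $0<uN'\le N\le1$. The input (3) is a Gaussian mixture, with $M=O(T^\delta)$ for bounded $T$.

A solution in this class is provided by Mueller's dipole cascade [19]. Restrict $dK$ to $a_1,a_2\ge\eta$, so that its total mass $\kappa$ is finite. Then $S=1-N$ obeys

$$
S(u,y)=e^{-\kappa y}S(u,0)+\int_0^ydy'\,e^{-\kappa(y-y')}\int dK\;S(a_1^2u,y')\,S(a_2^2u,y'). \tag{7}
$$

The iteration that starts from $S(u,0)$ converges uniformly on bounded $y$ intervals. Each iterate is an average of finite products $\prod_iS(c_iu,0)$, with probability weights independent of the input. It is therefore a Laplace transform. Since $1-S_1S_2\le N_1+N_2$, induction gives

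$$
N\le Me^{\chi(\delta)y}u^\delta,\qquad \chi(\delta)=\int dK\,\big(a_1^{2\delta}+a_2^{2\delta}-1\big)<\infty .
$$

The last integrand is nonnegative because $a_1+a_2\ge1$.

The bracket in Eq. (1a) is bounded in modulus by each of $1$, $N_1+|\ln a_2^2|$, and $N_2+|\ln a_1^2|$. It thus has an integrable bound independent of $\eta$, and the cutoff solutions are locally equicontinuous in $(s,y)$. As $\eta\to0$, a subsequence converges to a solution of Eq. (1a) that is continuously differentiable in $y$. The limit of $S$ is a Laplace transform by the continuity theorem. The limit of $N$ is positive, because the bracket is at least $-[1-\max(a_1^2,a_2^2)]_+N$ and this coefficient is integrable. From now on, a solution means a Gaussian mixture at each $y$, with $M$ locally bounded in $y$.

For two solutions $N$ and $\tilde N$, put $D=\tilde N-N$ and $\bar S=1-(N+\tilde N)/2$. Then

$$
\partial_yD=\mathcal MD,\qquad \mathcal M\varphi=\int dK\,\big[\varphi_1\bar S_2+\varphi_2\bar S_1-\varphi\big]. \tag{8}
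$$

Because $\bar S\le1$, we also have

$$
(\partial_y-\mathcal M)\Psi\ge\Psi,\qquad \Psi=e^{[\chi(\delta/2)+1]y}\,u^{\delta/2}. \tag{9}
$$

Suppose that $D\ge0$ at $y=0$, and take $\varepsilon>0$. The function $D+\varepsilon\Psi$ is positive at $y=0$. It is also positive at large $|s|$, uniformly on bounded $y$ intervals. At a first zero, its $y$ derivative would be at least $\varepsilon\Psi>0$ by Eqs. (8) and (9), which is impossible. Hence $D\ge0$ for all $y$.

This comparison gives uniqueness, so the whole cutoff family converges. In particular, $N_T$ is a pointwise limit of $T$-independent averages of $f(T\hat\sigma)$, where $\hat\sigma(u)=\sum_i\sigma(c_iu)$. It is therefore nondecreasing and concave in $T$.

We now turn to the first topic. The sign of the slope rests on the following property of the BK equation.

**(A)** *If $\tilde N/N$ is at least 1, nonincreasing in $u$, and not constant at $y=0$, then the same is true at every $y>0$.*

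To prove it, we write an equation for $h=D/N\ge0$. Equation (1a) gives $(\partial_y-\mathcal M)N=U$, where $U=\int dK\,N_1\tilde N_2$. Consequently, for any function $g$,

$$
(\partial_y-\mathcal M)(gN)=N\,(\partial_y-\mathcal L+V)\,g,\qquad V=U/N, \tag{10}
$$

$$
\mathcal Lg(s)=\int dt\,J(s,t)\,[g(t)-g(s)],\qquad J(s,t)=\frac{N(t)}{N(s)}\Big\langle\frac{r^2\,\bar S(r_2)}{r_2^2}\Big\rangle . \tag{11}
$$

Here $t=\ln r_1^2$, and the average is over the angle $\theta$ between $\vec r$ and $\vec r_1$. In particular, $\partial_yh=\mathcal Lh-Vh$. This is the equation of a jump process with absorption. Monotone jump rates are the standard criterion for such a process to preserve monotone functions [20]. The new point is that the BK rates and the recombination term have the needed properties, (B) and (C) below.

**(B)** *At fixed $t$, the rate $J(s,t)$ is nondecreasing in $s$ for $s<t$ and nonincreasing for $s>t$.*

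For $r<r_1$, the factor $r^2/N$ is nondecreasing. The function $\bar S(r_2)/r_2^2$ is subharmonic away from $r_2=0$, because it is a positive superposition of the functions $e^{-vr_2^2}/r_2^2$, and

$$
\nabla^2\big(e^{-vu}/u\big)=4e^{-vu}\big(v^2+v/u+1/u^2\big)>0 .
$$

Its mean over a circle of radius $r<r_1$ about $\vec r_1$ therefore increases with $r$.

For $r>r_1$, substitute $e^{i\theta}=(e^{i\phi}+a_1)/(1+a_1e^{i\phi})$. This gives

$$
\Big\langle\frac{r^2\bar S(r_2)}{r_2^2}\Big\rangle=\frac{r^2}{r^2-r_1^2}\int_0^{2\pi}\frac{d\phi}{2\pi}\;\bar S\Big(\frac{r^2-r_1^2}{|r+r_1e^{i\phi}|}\Big).
$$

The logarithm of the argument of $\bar S$ has $r$ derivative at least $2r/(r^2-r_1^2)-1/(r-r_1)=1/(r+r_1)>0$. The prefactor, $\bar S$, and $1/N(s)$ thus all decrease with $r$. This proves (B).

**(C)** *For $u<u'$, the recombination term satisfies*

$$
\frac{U(u')}{U(u)}\ \ge\ \min\Big\{\frac{N(u')}{N(u)},\ \frac{\tilde N(u')}{\tilde N(u)}\Big\}.
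$$

Let $Z$ and $\tilde Z$ be independent variables representing $N$ and $\tilde N$. We have $N/u=\int_0^\infty dv\,e^{-uv}\,\mathrm{Prob}(Z>v)$, and $U$ is $u/2\pi$ times the two-dimensional convolution of $N/u$ and $\tilde N/u$. The convolution of Gaussians with parameters $v_1$ and $v_2$ is $\pi(v_1+v_2)^{-1}\exp[-uv_1v_2/(v_1+v_2)]$. Putting $v_1=v/\alpha$ and $v_2=v/\alpha'$, with $\alpha'=1-\alpha$, we obtain

$$
U(u)=\frac12\int_0^1\frac{d\alpha}{\alpha\alpha'}\;E\,f\big(u\min(\alpha Z,\alpha'\tilde Z)\big). \tag{12}
$$

Choose units so that $u=1$ and $u'=\lambda>1$. Let $\tau\in(1,\lambda)$ be the minimum in (C), and define $\psi(v)=f(\lambda v)-\tau f(v)$. Then $E\psi(Z)\ge0$ and $E\psi(\tilde Z)\ge0$.

The ratio $f(\lambda v)/f(v)$ decreases strictly from $\lambda$ to 1, so $\psi$ has one positive zero $v_*$. On $(0,v_*]$, the function $\psi(v)/v=[f(v)/v]\,[f(\lambda v)/f(v)-\tau]$ is nonnegative and decreasing. On $[v_*,\infty)$, $\psi$ is nonpositive and decreasing, because $\psi'$ changes sign only once. We claim that, for all $v,v'\ge0$,

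$$
\psi\big(\min(\alpha v,\alpha'v')\big)\ \ge\ \alpha\,\mathbf 1_{\{\alpha'v'>v_*\}}\,\psi(v)+\alpha'\,\mathbf 1_{\{\alpha v>v_*\}}\,\psi(v'). \tag{13}
$$

There are three cases.

- If both indicators vanish, the left side is nonnegative.
- If only the first equals 1, the claim is $\psi(\alpha v)\ge\alpha\psi(v)$ with $\alpha v\le v_*$. For $v\le v_*$ this follows from the decrease of $\psi(v)/v$, and for $v>v_*$ it follows from the signs. The case with only the second indicator is symmetric.
- If both equal 1, the argument on the left lies between $v_*$ and $\min(v,v')$. The left side is then at least $\max\{\psi(v),\psi(v')\}$.

Set $v=Z$ and $v'=\tilde Z$ in Eq. (13). By independence, the right side has nonnegative expectation. Equation (12) then gives $U(\lambda)\ge\tau U(1)$, which is (C).

We can now prove (A). Put $\Phi=\Psi/N$ and $h_\pm=h\pm\varepsilon\Phi$. By Eqs. (9) and (10), $(\partial_y-\mathcal L+V)\Phi\ge\Phi$. We show that $h_+(s)>h_-(s')$ whenever $s\le s'$.

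On a bounded $y$ interval, the set where this fails is compact. Indeed, failure requires $D(s')>\varepsilon\Psi(s')$, which bounds $|s'|$ and hence $h_-(s')$. It then bounds $|s|$, because $\Phi\to\infty$ as $|s|\to\infty$. The set has no points with $y=0$ or $s=s'$.

Suppose that the set is not empty, and take its smallest $y$. There are $s<s'$ with $h_+(s)=h_-(s')=c>0$. Moreover, $h_+(t)\ge c$ for $t\le s'$, and $h_-(t)\le c$ for $t\ge s$. Since this is the first contact,

$$
0\ \ge\ \partial_y\big[h_+(s)-h_-(s')\big]\ \ge\ \big[\mathcal Lh_+(s)-\mathcal Lh_-(s')\big]+c\,\big[V(s')-V(s)\big]+\varepsilon\big[\Phi(s)+\Phi(s')\big]. \tag{14}
$$

The first bracket on the right is the $t$ integral of

$$
J(s,t)\,[h_+(t)-c]+J(s',t)\,[c-h_-(t)].
$$

For $s<t<s'$, both terms are nonnegative. For $t<s$, property (B) shows that their sum is at least $J(s',t)[h_+(t)-h_-(t)]\ge0$. For $t>s'$, it is at least $J(s,t)[h_+(t)-h_-(t)]\ge0$.

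At the contact we have $h(s')>h(s)$, so the minimum in (C) is $N(s')/N(s)$. This means that $V(s')\ge V(s)$. The right side of Eq. (14) is therefore positive, a contradiction. Letting $\varepsilon\to0$ shows that $h$ is nonincreasing in $s$.

It remains to exclude a constant $h$. Fix $s$ with $h(s)>0$ at $y=0$, and a bounded $y$ interval. For $t>s$ we have $J\le C/(e^{t-s}-1)$ and $h(s)-h(t)\le\min\{h(s),C(t-s)\}$, with some constant $C$. The region $t<s$ contributes nonnegatively to $\mathcal Lh$. Hence $\partial_yh\ge-C'h\,(1+|\ln h|)$, and $h(s)$ cannot reach zero at finite $y$.

If $h$ were a constant $c>0$ at some $y>0$, then $\partial_yh=-cV$ there. Equation (12) shows that $V\to\infty$ as $s\to\infty$, so we can choose $s<s'$ with $V(s')>V(s)$. At slightly smaller $y$ we would have $h(s)<h(s')$, which has just been excluded. This completes the proof of (A).

The ratio $f(T'\sigma)/f(T\sigma)$ decreases strictly with $\sigma$ when $T<T'$. Thus (A) applies to $N=N_T$ and $\tilde N=N_{T'}$. It also applies to $\tilde N(u)=N(\lambda u)$ when the input is log-concave in $\ln u$. As a by-product, an effective anomalous dimension $\partial\ln N/\partial\ln u$ that is nonincreasing in $u$ at $y=0$ remains so at all rapidities.

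To pass from dipoles to $F_2$, we need some properties of Eq. (2). A dot denotes $\omega\,d/d\omega$, so that $\partial g(\omega)=\nu\dot g$ at fixed $z$, and $\partial\mu=-\mu\nu$. The relation $[v^2(K_1^2-K_0^2)]'=-2vK_0^2$ gives

$$
H(\omega)=G(\omega)+\int_\omega^\infty\frac{d\omega'}{\omega'}\,G(\omega'). \tag{15}
$$

Integrating $d[(1-2z)\,\xi\,g(\omega)]/dz$ over $z$ gives

$$
\int dz\,(1-4\xi)(1+\partial)g=\int dz\;2\xi\,g .
$$

Apply this to $g=H$ and to $g=\mu G$. The two terms of $(1+\partial)I_T$ become $\int dz\,2\xi(2H+\nu\dot H)$ and $\int dz\,2\xi\mu[3G+2\nu(\dot G-G)]$. Direct differentiation gives $(2+\partial)I_L=\int dz\,4\xi\nu(2G+\mu G+\nu\dot G)$. Their sum is the identity

$$
(1+\partial)I+I_L=\int_0^1dz\;2\xi\,\Big[\,2H+\nu\dot H+3\mu G+2\nu\,(2G+\dot G)\Big]. \tag{16}
$$

It is linear in $N$, and it holds for any function bounded by a multiple of $\min(1,u^\delta)$. Direct differentiation also gives

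$$
\partial I=\int_0^1dz\;\nu\,\Big[(1-2\xi)(\dot G-G)+(\mu+4\xi\nu)\,\dot G-\mu(1-4\xi)\,G\Big]. \tag{17}
$$

Change the variable in Eq. (2c) from $u$ to $\omega u$. If $N$ is nondecreasing, then $\dot G\le0$. If $N/u^n$ is nonincreasing, then $nG+\dot G\ge0$ and $nH+\dot H\ge0$. For a Gaussian mixture, both statements apply, with $n=1$. Equation (17) then gives $\partial I<0$. Equation (16), after subtraction of $I_L$, gives $\partial(Q^2I)\ge0$.

Let tildes denote quantities built from $\tilde N$. The ratio $\tilde G/G$ is the average of $\tilde N/N$ with the weight $\omega K_0^2(\sqrt{\omega u})\,N\,du$. Its derivative with respect to $\ln\omega$ is the covariance of $\tilde N/N$ with $1-vK_1(v)/K_0(v)$, where $v=\sqrt{\omega u}$. The latter function decreases strictly, since $(vK_1/K_0)'=v(K_1^2-K_0^2)/K_0^2>0$. By (A), the covariance is positive, so that $(\tilde G/G)'>0$.

Using Eq. (15), we write $I=\int_{m^2}^\infty d\omega\,k(\omega,Q^2)\,G(\omega)$. With $\xi=(\omega-m^2)/Q^2$, the kernel is $k=2/(3\omega)$ for $\xi>1/4$. For $\xi<1/4$, it is

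$$
Q^2k=\frac{2\,[1+2\xi+\mu(1-4\xi)]}{\sqrt{1-4\xi}}+\frac{2\nu}{\xi}\int_0^\xi d\xi'\,\frac{1-2\xi'}{\sqrt{1-4\xi'}} . \tag{18}
$$

At fixed $\omega$, both terms increase with $\xi$. The first has derivative $2[4-4\xi-2\mu(1-4\xi)]/(1-4\xi)^{3/2}>0$, and the second is the running mean of an increasing function.

Consider the fraction $P(\omega_0,Q^2)=I^{-1}\int_{m^2}^{\omega_0}d\omega\,kG$, which is continuous in $Q^2$. For $Q^2>4(\omega_0-m^2)$, the integral of $Q^2kG$ decreases with $Q^2$, while $Q^2I$ does not. Hence $P$ decreases. For $Q^2<4(\omega_0-m^2)$, we have $1-P=(2/3I)\int_{\omega_0}^\infty G\,d\omega/\omega$, which has a positive derivative because $\partial I<0$. Finally,

$$
\frac{\tilde I}{I}=\frac{\tilde G}{G}\Big|_{\omega\to m^2}+\int_{m^2}^\infty d\omega_0\,\Big(\frac{\tilde G}{G}\Big)'(\omega_0)\,\big[1-P(\omega_0,Q^2)\big].
$$

The integrand is nondecreasing in $Q^2$ for every $\omega_0$, and it has a positive derivative for $\omega_0>m^2+Q^2/4$. Therefore $\partial(\tilde I/I)>0$. For a common quark mass, this says that $\beta(T)=\partial\ln F_2(T)$ increases strictly with $T$.

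The last step is the integral over the impact parameter. Condition (5) is the hazard-rate order of statistics [21], and we use a standard consequence of it. Let $\varphi(T)$ be continuous and nondecreasing, with $\varphi(0)=0$ and $\varphi>0$ otherwise. For nondecreasing $g$,

$$
\frac{\int d^2b\;\varphi(T_A)\,g(T_A)}{\int d^2b\;\varphi(T_A)}\ \ge\ \frac{\int d^2b\;\varphi(T_B)\,g(T_B)}{\int d^2b\;\varphi(T_B)} . \tag{19}
$$

It suffices to take a step function $g$ at $T_0$, with $\Omega_B(T_0)>0$. The parts of $\int d^2b\,\varphi$ above and below $T_0$ are

$$
\varphi(T_0)\,\Omega(T_0)+\int_{T_0}^\infty\Omega\,d\varphi\qquad\text{and}\qquad\int_0^{T_0}[\Omega-\Omega(T_0)]\,d\varphi .
$$

After division by $\Omega(T_0)$, Eq. (5) makes the first at least as large for $A$ as for $B$, and the second at most as large. This proves Eq. (19). The inequality is strict for strictly increasing $g$, because the two weighted distributions differ. With $\varphi=F_2(T)$ and $g=\beta(T)$, we obtain $\partial\ln F_2^A>\partial\ln F_2^B$, which is Eq. (6a).

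We still have to verify Eq. (5) for the Woods–Saxon density $\rho(r-R_0)$. In this paragraph and the next, $r=\sqrt{b^2+z^2}$ is the distance from the nuclear center. The function $p=-\rho'$ is log-concave, so $\ell=p'/p$ decreases. Let $\langle\cdot\rangle$ be the average with weight $p\,dz$, and put $c=\langle1/r\rangle\le1/b$. At fixed thickness, $d\ln b/dR_0=1/(b^2c)$. Since $\Omega=\pi b^2$ and the thickness decreases with $b$, Eq. (5) follows by integration over $R_0$ if $b^2c$ is nondecreasing in $b$. We have

$$
\frac1b\,\frac{d(b^2c)}{db}=2c-b^2\langle r^{-3}\rangle+b^2\Big\langle\frac{\ell}{r}\Big(\frac1r-c\Big)\Big\rangle\ \ge\ c+b^2\,\ell_c\,\mathrm{Var}(1/r),
$$

where $\ell_c$ is the value of $\ell$ at $r=1/c$.

Only the case $\ell_c<0$ needs an argument. The density of $r$ then falls at least as fast as $e^{-|\ell_c|r}$ beyond $1/c$. Hence

$$
\mathrm{Var}(1/r)\le\frac1b\big\langle(1/r-c)_+\big\rangle=\frac1b\big\langle(c-1/r)_+\big\rangle\le\frac{c^2}{b}\big\langle(r-1/c)_+\big\rangle\le\frac{c^2}{b\,|\ell_c|} .
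$$

The previous expression is thus at least $c-bc^2\ge0$, as required.

The second topic is the size of the slope. For $T<T'$, consider the deficit per nucleon $\Delta=N_T/T-N_{T'}/T'$. Each configuration of the cascade contributes to $\Delta/u^2$ the amount

$$
\frac1{u^2}\Big[\frac{f(T\hat\sigma)}{T}-\frac{f(T'\hat\sigma)}{T'}\Big]=\Big(\frac{\hat\sigma}{u}\Big)^2\int_0^1v\,dv\int_T^{T'}dT''\;e^{-vT''\hat\sigma}. \tag{20}
$$

This is nonnegative and nonincreasing in $u$, because $\hat\sigma$ increases and $\hat\sigma/u$ does not. Averages and pointwise limits keep both properties. Hence $\Delta\ge0$, and $\Delta/u^2$ is nonincreasing at every $y$.

Insert $\Delta$ in place of $N$ in Eq. (2). Then $G$, $H$, $2G+\dot G$, and $2H+\dot H$ are all nonnegative. So is $2H+\nu\dot H$, since $0\le\nu\le1$. The right side of Eq. (16) is therefore nonnegative for any quark mass. After the sum over flavors, this says that $(\partial F_2+F_L)/T$ is nonincreasing in $T$.

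We also use a result of Ref. [13]. For any quark masses, the ratio of the longitudinal to the total photon density at fixed $r$ has a maximum whose numerical value is at most $0.27139$. Thus $F_L\le0.272\,F_2$ for every nonnegative dipole cross section. Applied to $\Delta$, this shows that $(0.272\,F_2-F_L)/T$ is nonincreasing in $T$, as is $F_L/T$.

Now use Eq. (19) with $\varphi=T$. The deficits $\Delta_i=F_i^B-F_i^A$ satisfy

$$
\frac{\partial\Delta_2}{\partial\ln Q^2}\ \ge\ -\Delta_L,\qquad 0\le\Delta_L\le0.272\,\Delta_2 . \tag{21}
$$

Since $\partial R=(1-R)\beta_B-\partial\Delta_2/F_2^B$, this proves Eq. (6b).

Neither coefficient in the first inequality of Eq. (6b) can be lowered. Take two slabs with $\sigma\propto u$, $m=0$, and $x=x_0$. The twist expansion of Ref. [22] gives, up to a common normalization,

$$
F_2^B=\ln Q^2+O(1),\qquad \Delta_2=\ln\frac{T_A}{T_B}+\Delta_L+O(Q^{-2}),\qquad \Delta_L=C\,\frac{\ln Q^2}{Q^2}+O(Q^{-2}),
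$$

with $C>0$. The expansion can be differentiated term by term. The two terms of the bound are of order $1/\ln^2Q^2$ and $1/Q^2$. The gap in the inequality, $(\partial\Delta_2+\Delta_L)/F_2^B$, is only $O(1/(Q^2\ln Q^2))$, and it becomes negligible compared with either term.

Integration of Eq. (21) gives, for $Q_1^2<Q_2^2$,

$$
1-R(Q_2^2)\ \ge\ \big[1-R(Q_1^2)\big]\,\frac{F_2^B(Q_1^2)}{F_2^B(Q_2^2)}\,\Big(\frac{Q_1^2}{Q_2^2}\Big)^{0.272}. \tag{22}
$$

Although all twists are included, the deficit $F_2^B-F_2^A$ cannot fall like $1/Q^2$ over any interval. Within BK evolution, purely higher-twist shadowing is thus excluded for the whole class of inputs.

Both questions raised by Refs. [2,3] are thereby answered for resummed recombination. It always gives a slope of the sign observed by the NMC, so a negative slope cannot be attributed to it. It also limits the size of the slope through $F_2$ measurements alone. For illustration, the values $R=0.9$ and $\beta_B=0.2$ would require $0<\partial R/\partial\ln Q^2<0.048$.

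The proofs concern Eqs. (1)–(5). They do not cover running coupling, higher-order corrections, evolution that mixes impact parameters, finite coherence length, or MV inputs with $\gamma>1$. We have not proved Eq. (6a) for a sum of flavors with unequal masses, and we have not evaluated $K_{HT}$ for the truncated PR equations. We make no comparison with the NMC points, which lie at the edge of the small-$x$ region. An electron-ion collider can test Eq. (6) at smaller $x$ without a fit of the input. A slope outside the band could not be accommodated by any choice of $\sigma$ in Eq. (3).
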